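# Two-dimensional solitons and sparse ground states on magnetic fluids of any permeability and depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full free-boundary problem for a ferrofluid in a vertical field has localized 2D solutions of finite amplitude, for every permeability $\mu>1$ and every finite depth. They minimize the energy against local perturbations of any size when the field comes from a lossless coil, whose response to the fluid can be taken arbitrarily weak. At strictly constant field we obtain a stable non-flat state of zero density. The dipolar repulsion prevents these structures from condensing into a lattice of spikes, and pre-empts the Maxwell point of the Rosensweig pattern.

---

Stable two-dimensional solitons are rare in conservative media. Richter and Barashenkov [1] observed one on a magnetic fluid (MF) with $\mu=3.2$. They attributed its stability to wavelength locking, on the basis of a scaling argument for a Swift–Hohenberg model. Single spikes have since been computed [2], and hexagonal patches have been related to snaking about a Maxwell point [3]. For the full equations there are existence proofs for small 1D localized states [4] and for equilibria in bounded containers [5], and a formal construction of small radial spots [6]. For the model equation, stable 2D states have been established by computer-assisted proofs at selected parameter values [7]. We know of no published proof that the full equations have 2D solitons of finite amplitude.

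In this Letter we construct such solitons, with no restriction on the permeability or the (finite) depth, and show that dipolar forces keep them sparse. The underlying idea is due to Spivak and Kivelson [8], who argued that a $1/r^3$ repulsion forbids first-order transitions in 2D. Biskup, Chayes and Kivelson proved a version of it for Ising spins [9]. In the MF the dipoles are induced, may tilt, and are carried by a free surface of unknown height.

We assume linear magnetization, set $\chi=\mu-1$ and $\kappa=\chi/\mu$, and use units in which the surface tension, the specific weight and $\mu_0$ equal 1. Points are $X=(x,z)$, and $\mathbf e$ is the vertical unit vector. The fluid fills a set $\Omega$ of locally finite perimeter above a nonmagnetic bottom $z=-D$. Overhangs and drops are allowed. The flat layer is $\Omega_0=\{-D<z<0\}$, and
$$u=1_\Omega-1_{\Omega_0},\qquad \mu_\Omega=1+\chi1_\Omega .$$

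Consider first a periodic configuration with cell area $A$. Its mechanical energy per cell is $P=S+G$, where $G=\int|z||u|$ and $S$ is the perimeter of $\Omega\cup\{z\le -D\}$ minus $A$. The part of $P$ lying over a square $Q$ is denoted by $P(Q)$.

A magnetization $\mathbf m$ supported in $\Omega$ creates the field $-N\mathbf m$. Here $N$ is the orthogonal projection on curl-free fields, whose kernel off the diagonal is $K(X)=(|X|^2I-3X\otimes X)/4\pi|X|^5$. The excess magnetic moment per unit applied field is
$$M(\Omega)=\max_{\mathbf m}\mathcal M[\Omega,\mathbf m],\qquad \mathcal M=\int_\Omega\Big(2m_z-\frac{|\mathbf m|^2}{\chi}-\kappa\Big)-\langle\mathbf m,N\mathbf m\rangle. \tag{1}$$
In a constant field $H$, the energy relative to the flat layer is
$$E_H=P-\tfrac12H^2M .$$
This is the functional of Ref. [1], with the pressure that holds the undisturbed level at $z=0$. We write $E_H[\Omega,\mathbf m]$ when $M$ is replaced by $\mathcal M$.

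The maximizer in (1) is $\mathbf m=\chi1_\Omega\mathbf f$. The total field $\mathbf f=\mathbf e-N\mathbf m$ is curl-free, and $\operatorname{div}(\mu_\Omega\mathbf f)=0$. The dual principle is
$$M=\min\Big\{\int\mu_\Omega|\mathbf F|^2:\ \operatorname{curl}(\mathbf F-\kappa u\mathbf e)=0\Big\}, \tag{2}$$
with minimizer $\mathbf F=\mathbf f-\mathbf e/\mu_\Omega$. If $\Omega$ is changed to $\Omega'$, the field equations give $\|\mathbf f'-\mathbf f\|_2\le\chi\|\mathbf f\|_{L^2(\Omega\triangle\Omega')}$. The symmetry of $N$ then yields
$$\Delta M=\int(1_{\Omega'}-1_\Omega)(\chi\,\mathbf f\cdot\mathbf f'-\kappa),\qquad |\Delta M|\le C\int_{\Omega\triangle\Omega'}(1+|\mathbf f|^2). \tag{3}$$
With $\mathbf f'-\mathbf f\in L^2$, this also defines $\Delta M$ for compactly supported perturbations of an infinite layer. Throughout, $c$ and $C$ depend only on $\mu$ and $D$.

Two thresholds matter. The flat layer is linearly stable below the Rosensweig field $H_c$. It is the absolute energy minimum up to the field $H_*$ given by
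$$H_*^2=\inf 2P/M,$$
where the infimum runs over non-flat configurations of all periods.

**Theorem.** *Let $\mu>1$ and $0<D<\infty$. Then $0<H_*<H_c$, and there are $\tau,v,C>0$ such that the following holds for all small $\varepsilon>0$.*

*(i) The infinite layer has a soliton, that is, a non-flat state with $P+\int|\mathbf f-\mathbf e/\mu_\Omega|^2<\infty$. For some $H$ with $|H-H_*|\le\varepsilon$ and some $0<\alpha\le\varepsilon$, every compactly supported perturbation of it obeys*
$$\Delta P\ \ge\ \frac{H^2}{2}\,\frac{\Delta M}{1+\alpha\Delta M}. \tag{4}$$

*(ii) There is a non-flat state that obeys (4) with $\alpha=0$ and $H=H_*$.*

*(iii) These states lie in $z\le C$. In some unit cube they displace a volume of at least $v$ at heights $|z|>\tau/2$. Every square $Q$ of side $\ell\ge3$ satisfies*
$$P(Q)/\ell^2\le C\,[\ln\ln\min(\ell,1/\varepsilon)]^{-1/3}, \tag{5}$$
*where $\varepsilon=0$ in case (ii).*

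*(iv) For every $H>H_*$, some compactly supported deformation has $E_H<0$. By contrast, a periodic pattern with $E_{H_*+\varepsilon}\le0$ must have $P/A\le C(\ln\ln\varepsilon^{-1})^{-1/3}$. Non-flat lattices with cells of bounded diameter have positive energy up to a field strictly above $H_*$.*

Inequality (4) expresses stability in a closed lossless system. A coil that conserves its flux has an energy inversely proportional to its inductance, and the fluid multiplies the inductance by $1+\alpha\Delta M$. The limit $\alpha=0$ is that of constant field. For any $\alpha$, (4) implies that the state minimizes $P$ at fixed moment. It also implies that the usual stress balance in the field $H$ holds wherever the free surface is smooth.

We begin the proof with the inequality $H_*<H_c$. The subcriticality of hexagons is well known [10], but we need it for all $\mu$ and $D$. For the layer $\Omega_g$ below a graph $z=g(x)$, Eq. (2) is the minimum of $\int\mu_{\Omega_g}|\nabla\psi|^2$ over potentials that drop by $\kappa g$ across the surface. Let $q(g)$ be the same minimum with the interface and the jump placed at $z=0$. Fourier transformation gives
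$$q(g)=\kappa^2\sum\frac{kY}{1+Y}|\hat g|^2,\qquad Y=\mu\,\frac{1-\eta e^{-2kD}}{1+\eta e^{-2kD}},\qquad \eta=\frac{\mu-1}{\mu+1}.$$
Here $1\le Y\le\mu$, and
$$H_c^2=\min_{k>0}\frac{(1+k^2)(1+Y)}{\kappa^2kY}.$$

Let $h$ be the hexagonal sum of three cosines with the critical wavenumber $k$. Then $\int h^3>0$ and $\int h|\nabla h|^2=\frac12k^2\int h^3$. We have $M(\Omega_{th})=t^2J(t)$, where $J(t)$ is the minimum with jump $\kappa h$ across $z=th$. Flattening the interface shows that $J$ is smooth, and $J(0)=q(h)$.

At $t=0$ the lower and upper traces of the minimizer are $\psi_-=ah$ and $\psi_+=-Yah$, with $a=\kappa/(1+Y)$. Moreover $\mu\partial_z\psi_-=\partial_z\psi_+=kYah$. Hadamard's variation formula gives
$$
\begin{aligned}
J'(0)&=\int h\Big[\mu\big(|\nabla_x\psi_-|^2-|\partial_z\psi_-|^2\big)-|\nabla_x\psi_+|^2+|\partial_z\psi_+|^2\Big]\\
&=\frac{k^2a^2}{2\mu}\big[\mu^2+(\mu-2)Y^2\big]\int h^3 .
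\end{aligned}
$$
The last bracket is at least $(\mu-1)Y^2>0$. Hence $E_{H_c}=-\frac12H_c^2J'(0)t^3+O(t^4)$ is negative for small $t>0$, and $H_*<H_c$.

Next we show that only deformations of finite amplitude can compete with the flat layer. Put $H_1=(H_*+H_c)/2$ and $V_\tau=\int_{|z|>\tau}|u|$. We claim that, for a small fixed $\tau<D$, all periodic configurations satisfy
$$\tfrac12H_1^2M\le(1-c)P+CV_\tau. \tag{6}$$

Fill $\Omega$ below $z=-\tau$ and empty it above $z=\tau$. This does not increase $S$. Call the result $\Omega^\tau$, and let $h=\int_{-\tau}^{\tau}u\,dz$, so that $|h|\le\tau$ and $\int h^2\le2G$. The vertical lines that cross the surface three or more times occupy an area of at most $S/2$. Therefore $|\Omega^\tau\triangle\Omega_h|\le\tau S$.

Let $g$ minimize $\int(\frac12|\nabla g|^2+\tau^{-1/2}|g-h|)$. By truncation we may take $|g|\le\tau$. The Euler–Lagrange equation gives
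$$|\nabla^2g|\le\tau^{-1/2},\qquad -(h-g)\nabla^2g=\tau^{-1/2}|h-g|,$$
where $\nabla^2$ is the Laplacian. By interpolation, $|\nabla g|\le C\tau^{1/4}$. The area of the surface of $\Omega^\tau$ is at least the flux through it of the unit field $(-\nabla g,\sqrt{1-|\nabla g|^2})$. Thus
$$
\begin{aligned}
S&\ge-\int h\nabla^2g-\int\big(1-\sqrt{1-|\nabla g|^2}\big)\\
&\ge\tau^{-1/2}\int|h-g|+\tfrac12(1-C\tau^{1/2})\int|\nabla g|^2 .
\end{aligned}
$$
It follows that $|\Omega\triangle\Omega_g|\le V_\tau+C\tau^{1/2}S$, and that
$$H_c^2q(g)\le\int(g^2+|\nabla g|^2)\le2(1+C\tau^{1/2})P .$$

Let $\psi$ realize $q(g)$. The function $\psi-\kappa(z-g)u_g$, where $u_g=1_{\Omega_g}-1_{\Omega_0}$, has no jumps. Hence
$$\mathbf F=\nabla\psi+\kappa(u-u_g)\mathbf e+\kappa u_g\nabla g$$
is admissible in (2). On each plane $z>0$ we have $\int|\nabla\psi|^2dx\le2\int|\nabla g|^2$. Expanding $Y/(1+Y)$ in powers of $e^{-2kD}$ writes $\psi$ there as a convergent sum of Poisson integrals of $g$. So $|\psi|\le C\tau$ for $z>0$, and $|\nabla\psi|\le C$ for $z>\tau$. Consequently
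$$\sqrt M\le\big(q(g)+C\tau P+CV_\tau\big)^{1/2}+C\big(V_\tau+\tau^{1/2}P\big)^{1/2}.$$
This proves (6) for small $\tau$. Since $V_\tau\le G/\tau$, it also shows that $H_*>0$.

Now choose $t\in(\tau/2,\tau)$ such that $\int|u|\,dx$, summed over the planes $z=\pm t$, is at most $4G/\tau^2$. The set $U=(\Omega\triangle\Omega_0)\cap\{|z|>t\}$ has volume and perimeter at most $CP$. Let $v_{\max}$ be its largest volume in a unit cube. The relative isoperimetric inequality, averaged over all positions of the cube, gives $V_\tau\le|U|\le Cv_{\max}^{1/3}P$. By (6) there is a constant $v>0$ such that
$$P>0\ \text{ and }\ E_{H_1}\le0\quad\Longrightarrow\quad v_{\max}\ge v. \tag{7}$$

The solitons will be limits of periodic *ground states*, by which we mean minimizers of
$$\mathcal E=P-\varphi(M),\qquad \varphi(M)=\frac{H_0^2}{2}\,\frac{M}{1+\alpha_0M}. \tag{8}$$
Here $H_0=H_*+\delta\le H_1$, $\delta>0$ and $\alpha_0\ge0$. We use cells whose shortest period $L$ is large and whose area is $A\le2L^2$. Every lattice has such supercells.

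By (2), $M\le C\int|u|\le C\sqrt{AG}$. Hence $P,M\le CA$ whenever $\mathcal E\le0$. The bound on $G$ prevents volume from escaping upwards, and $M$ is continuous in $L^1$ by (3). Ground states therefore exist.

We now bound their height and magnetization uniformly in $L$, $\delta$ and $\alpha_0$. The iteration is of a kind used in optimal design problems [11]. Take a point at height $t$, and balls $B_r$ around it with $r\le\min(t,L)/2$. Let $\theta(r)$ be the fraction of $B_r$ filled with fluid, and let $\Phi(r)$ be the mean of $1+|\mathbf f|^2$ over $B_r$.

Choose $r'\in(r/2,r)$ such that the area of $\Omega\cap\partial B_{r'}$ is at most $Cr^2\theta(r)$, and remove the fluid from $B_{r'}$. Minimality, Eq. (3) and the isoperimetric inequality give
$$\theta(r/2)^{2/3}+tr\,\theta(r/2)\le C[\theta(r)+r\Phi(r)]. \tag{9}$$
By Meyers' theorem [12] there is $\beta>2$, depending only on $\mu$, such that the mean of $|\mathbf f|^\beta$ over $B_{r/2}$ is at most $C\Phi(r)^{\beta/2}$. On $B_{r/2}$, the gradient of the harmonic replacement of the potential differs from $\mathbf f$ by at most $\chi\|\mathbf f\|_{L^2(\Omega\cap B_{r/2})}$ in $L^2$. Hence, for $\gamma\le\frac12$,
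$$\Phi(\gamma r)\le C\big[1+\gamma^{-3}\theta(r/2)^{1-2/\beta}\big]\Phi(r).$$
Fix $\gamma$, and then $\theta_*$, so small that $\theta(r/2)\le\theta_*$ implies $\Phi(\gamma r)\le\gamma^{-1/4}\Phi(r)$.

Suppose that $\Phi(r_0)\le\Phi_0$ for some admissible $r_0\ge1$. Put $r_n=\gamma^nr_0$ and $\theta_n=\theta(r_n/2)$. For $t\ge t_0(\Phi_0)$ we show by induction that $\Phi(r_n)\le\Phi_0(t/r_n)^{1/4}$ and $\theta_n\le\theta_*$. Only the second bound needs checking.

If $r_n\ge t^{-1/2}$, the second term of (9) gives $\theta_n\le Ct^{-1/2}+C\Phi_0t^{-5/8}$. If $r_n<t^{-1/2}$, the first term gives, after decreasing $\theta_*$ if necessary,
$$\theta_n\le\tfrac12\theta_{n-1}+C\big(\Phi_0t^{1/4}r_n^{3/4}\big)^{3/2},\qquad t^{1/4}r_n^{3/4}\le t^{-1/8}.$$
The induction closes, and $\theta_n\to0$. So our point is not a density point of $\Omega$.

For $t\ge L$ we can take $r_0=L/2$ and $\Phi_0=C$, because $\int|\mathbf f-\mathbf e/\mu_\Omega|^2\le M\le CL^2$. Thus the fluid lies below $z=L$.

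Suppose next that it lies below $z=T$, with $T\ge\max(D,4)$. Let $W$ be the supremum of the $L^2$ norms of $\mathbf m$ over columns of side $\lambda T$. Let $\zeta(x)$ be a Lipschitz cutoff on this scale, equal to 1 on one such column. Multiply the equation $\mathbf m/\chi+N\mathbf m=\mathbf e$, valid in $\Omega$, by $\zeta^2\mathbf m$, and use $N\ge0$.

The commutator $[\zeta,N]$ has a kernel bounded by $C\min(1,|x-x'|/\lambda T)\,|X-X'|^{-3}$. Applying Schur's test to the nearby columns and summing over the distant ones, we get
$$W\le C\lambda T^{3/2}+C\lambda^{-1}(\ln\lambda)\,W .$$
A large fixed $\lambda$ gives $W\le CT^{3/2}$. Since $\mathbf f=\mathbf e-N\mathbf m$, this implies $\Phi(T/4)\le C$.

If the true height $T$ of the fluid were large, the induction with $r_0=T/4$ would exclude all fluid above $T/2$, a contradiction. Therefore, for every unit square $Q_1$,
$$\Omega\subset\{z\le T\},\qquad T\le C,\qquad \int_{Q_1\times(-D,T)}|\mathbf f|^2+P(Q_1)\le C. \tag{10}$$
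The bound on $P(Q_1)$ follows from (3) by flattening the surface over $Q_1$.

These bounds allow us to cut ground states into pieces. Put $\mathbf d=\mathbf m-\kappa\mathbf e1_{\Omega_0}$. Because $N(\mathbf e1_{\Omega_0})=\mathbf e1_{\Omega_0}$, we have
$$\mathcal M=\int w-\langle\mathbf d,N\mathbf d\rangle, \tag{11}$$
where the density $w$ is local and vanishes wherever $\Omega$ and $\mathbf m$ take their flat values.

The *piece* over a plane set $B$ is the pair $(\Omega,\mathbf m)$ kept over $B$ and flattened elsewhere. We denote its energy by $E_H[B]$. Placing a bounded piece in ever larger cells shows that $E_{H_*}[B]\ge0$.

A cut costs at most $C$ per unit length in surface energy. By (10), two unit columns a distance $s$ apart interact with strength at most $C(1+s)^{-3}$. A square of side $b\ge2$ therefore interacts with its surroundings, or with its own periodic copies, with energy $O(b\ln b)$.

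We come to the main step, the proof of (5) for ground states, with $\delta$ in place of $\varepsilon$ and $\ell\le L/2$. Let $\mathbf p(x)=\int\mathbf d\,dz$ be the dipole density. Divide a square $B$ of side $b$, where $4\le b\le L/2$, into squares of side $r$, where $1\le r\le\sqrt b$. Let $\mathbf p_r$ be the mean of $\mathbf p$ on each small square, and let $\bar{\mathbf p}$ be its mean on $B$. Both are bounded by (10). Let $\sigma_B^2$ be the mean of $|\mathbf p_r-\bar{\mathbf p}|^2$ on $B$. We shall prove that
$$\Big(\frac{P(B)}{b^2}\Big)^2\le C\Big[\sigma_B^2+\frac{\ln2r}{\ln b}+\delta\sqrt b\Big]. \tag{12}$$

Flattening the ground state over $B$ cannot lower $\mathcal E$. By (11), it reduces $M$ by at most the value of $\mathcal M$ for the piece over $B$, plus $Cb\ln b$. Since $0\le\varphi'\le H_0^2/2$, either $P(B)\le Cb$ or $E_{H_0}[B]\le Cb\ln b$. In the first case (12) is immediate. In the second,
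$$E_{H_*}[B]\le C\delta'b^2,\qquad\delta'=\delta+b^{-1}\ln b. \tag{13}$$

We first deduce that the piece carries a vertical dipole moment. Repeat it periodically, which preserves (13), and recall that all periodic pairs have $E_{H_*}[\Omega,\mathbf m]\ge0$. Replacing $\mathbf m$ by $(1+s)\mathbf m$ and optimizing in $s$ gives
$$\int m_z=\chi^{-1}\int|\mathbf m|^2+\langle\mathbf m,N\mathbf m\rangle+O(\sqrt{\delta'}\,b^2).$$
Thus $\mathcal M/b^2=\bar p_z-\kappa\bar h+O(\sqrt{\delta'})$, where $\bar h=b^{-2}\int u$.

Next raise the whole pair by $s>0$, and fill the gap at the bottom with fluid of magnetization $\kappa\mathbf e$. The new layer produces no field outside itself, so $\mathcal M$ is unchanged, as is $S$. The quantity $G/b^2$ changes by $s\bar h+s^2/2$. Hence $\bar h\ge-C\sqrt{\delta'}$. Together with (13), this gives
$$P(B)/b^2\le\tfrac12H_*^2\,\bar p_z+C\sqrt{\delta'}. \tag{14}$$

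On the other hand, a piece with a sizeable moment would gain energy by breaking up. Cut $B$ into stripes of width $R=\sqrt b$, with a uniformly distributed offset. Choose their unit normal $n$ perpendicular to the horizontal part of $\bar{\mathbf p}$. Let $\Sigma$ be the union of the even stripes, and let $\mathcal I=\langle1_\Sigma\mathbf d,N1_{B\setminus\Sigma}\mathbf d\rangle$. By (11),
$$0\le E_{H_*}[\Sigma]+E_{H_*}[B\setminus\Sigma]\le E_{H_*}[B]+Cb^2/R-H_*^2\,\mathcal I .$$

Let $\nu(x-x')$ be the probability that $x$ and $x'$ lie in stripes of opposite parity. For $|x|\le R$ we have $\nu(x)=|n\cdot x|/R$. Averaging over the offset and using (13), we obtain
$$\iint_{x,x'\in B}R\,\nu(x-x')\,\mathbf d(X)\cdot K(X-X')\,\mathbf d(X')\le C(1+\delta R)\,b^2. \tag{15}$$

The integral converges absolutely. By Schur's test, distances $|x-x'|\le r$ contribute $O(b^2\ln2r)$, and distances above $R$ contribute $O(b^2)$. In between we replace $K(X-X')$ by $K(x-x',0)$. The error kernel is $O(|x-x'|^{-3})$ and contributes $O(b^2)$. There remains
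$$\iint_{B\times B}\mathbf p(x)\cdot Z(x-x')\,\mathbf p(x'),\qquad Z(x)=|n\cdot x|\,K(x,0)\,1_{r<|x|<R}.$$

The total variation of $Z$ is at most $C/r$. The function $\mathbf p-\mathbf p_r$ has zero mean on each small square, so it is the divergence of a field with $L^2$ norm at most $Crb$. Replacing $\mathbf p$ by $\mathbf p_r$ therefore costs $O(b^2)$.

Now write $\mathbf p_r=\bar{\mathbf p}+(\mathbf p_r-\bar{\mathbf p})$. The term quadratic in the fluctuation is $O(b^2\sigma_B^2\ln R)$. In the other terms, the integration over a constant factor can be extended to the whole plane, at a cost of at most $Cb\int|x||Z|\le Cb^2$. The cross terms then vanish.

The integrals of $|\cos\vartheta|$, $|\cos\vartheta|^3$ and $|\cos\vartheta|\sin^2\vartheta$ over a period are $4$, $8/3$ and $4/3$. The constant term is therefore
$$b^2\,\bar{\mathbf p}\cdot\Big(\int Z\Big)\bar{\mathbf p}=\frac{b^2}{\pi}\big[\bar p_z^2-(n\cdot\bar{\mathbf p})^2\big]\ln\frac Rr .$$
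Our choice of $n$ removes the attractive part, which is due to tilted dipoles. So (15) yields
$$\bar p_z^2\ln R\le C\big[\ln2r+\sigma_B^2\ln R+\delta R\big].$$
Combined with (14), this proves (12).

It remains to find scales on which $\sigma_B$ is small. Given $Q$, choose $a_0\in[1,2)$ such that $\ell/a_0$ is a power of 2. For an integer $j\ge4$, set
$$b_i=a_02^{\,j^i},\qquad i=0,\dots,j.$$
Take the largest $j$ for which $b_j\le\min(\ell,1/\delta)$. If there is none, (5) follows from (10).

The partitions of $Q$ into squares of side $b_i$ are nested, so the differences $\mathbf p_{b_i}-\mathbf p_{b_{i+1}}$ are orthogonal in $L^2(Q)$. By (10), one of them has mean square at most $C/j$. Apply (12) with $r=b_i$ and $b=b_{i+1}$, and average over the squares $B\subset Q$. Each of the three terms is at most $C/j$, so $P(Q)/\ell^2\le Cj^{-1/2}$. Since $\ln\ln b_j\sim j\ln j$, we have $j\ge c[\ln\ln\min(\ell,1/\delta)]^{2/3}$, and (5) follows.

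We can now prove (iv). For $H_*<H\le H_1$, some periodic pattern has $E_H<0$. So does the ground state with $\alpha_0=0$ and $H_0=H$ in a large supercell. A square of side $b$ cut from its periodic extension has a negative bulk energy proportional to $b^2$, and a correction $O(b\ln b)$. For large $b$ this is a finite cluster of negative energy. Its energy stays negative in all larger fields.

Next let a periodic pattern have $E_H\le0$ at $H=H_*+\varepsilon$. Compare it, in a large supercell, with the ground state for $\alpha_0=0$ and $H_0=H_*+2\varepsilon$. If that state has moment $M_g$, then
$$-\tfrac12(H_0^2-H_*^2)M_g\le\min\mathcal E\le-\tfrac12(H_0^2-H^2)M .$$
Hence $M\le2M_g$. Also $P\le H^2M/2$ and $M_g\le2P_g/H_*^2$. Averaging (5) over the position of $Q$ now gives the stated bound on $P/A$.

By (7), a non-flat pattern of this kind has $P/A\ge c/(1+\Lambda)^2$, where $\Lambda$ is the diameter of its cell. Thus $\Lambda$ must diverge as $\varepsilon\to0$, which completes (iv).

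Finally we pass to the infinite layer. Take $\delta=\varepsilon$, and choose $\alpha_0\in(0,\varepsilon]$ so small that the cluster found above for the field $H_0$ has $\mathcal E<0$. The ground states $\Omega_L$ in all large square cells then have $\mathcal E<0$. Since $P\ge H_*^2M/2$, their moments satisfy
$$1+\alpha_0M_L\le H_0^2/H_*^2. \tag{16}$$
So $M_L$ and $P_L$ are bounded independently of $L$. For any competitor, minimality says that
$$\Delta P\ge\varphi(M_L+\Delta M)-\varphi(M_L).$$
This is exactly (4), with
$$H=\frac{H_0}{1+\alpha_0M_L},\qquad\alpha=\frac{\alpha_0}{1+\alpha_0M_L}.$$
By (16), $|H-H_*|\le\varepsilon$ and $1+\alpha\Delta M\ge H_*^2/H_0^2$.

Because $\mathcal E<0$ implies $E_{H_1}<0$, we can translate $\Omega_L$ so that the cube provided by (7) lies over the origin. By (10), a subsequence converges in $L^1_{\rm loc}$ to a non-flat set $\Omega$, and we may assume that $M_L$ converges. The fields converge weakly in $L^2_{\rm loc}$. Caccioppoli's inequality for $\operatorname{div}(\mu_\Omega\mathbf f)=0$ makes the convergence strong. The relation $\mathbf f=\mathbf e-N\mathbf m$ persists, because the sum over distant columns converges uniformly. Lower semicontinuity gives finite $P$, finite field energy, and (5).

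Given a compactly supported perturbation $\Omega'$ of $\Omega$, choose a vertical cylinder that encloses it. We may arrange that the wall of the cylinder carries no perimeter, and that the traces of $\Omega_L$ on it converge along a subsequence. Replace $\Omega_L$ by $\Omega'$ inside the cylinder. Then $\limsup\Delta P_L\le\Delta P$.

The field corrections $\mathbf f_L'-\mathbf f_L$ are bounded in $L^2$. They converge weakly to the unique $L^2$ correction of the limit problem, so $\Delta M_L\to\Delta M$ by (3). This proves (i) and the corresponding part of (iii).

For (ii), repeat the argument with $\alpha_0=0$, letting $\delta\to0$ and $L\to\infty$ fast enough that $\mathcal E<0$. Only the bound on the total energy is lost, since (5), (7) and (10) are uniform. The theorem is proved.

In conclusion, a layer of MF of any permeability and depth, including those of Ref. [1], supports 2D solitons of finite amplitude inside the bistable range. The preferred wavelength supplies the resonance that makes $H_*<H_c$. The dipolar repulsion then favours sparse structures over the lattice, so finite clusters have lower energy than the flat layer before the Maxwell field of the lattice is reached.

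The result has two limits. Stability is meant in the energetic sense of (4), and we have not studied the time-dependent problem. Finite energy is proved for arbitrarily small $\alpha>0$, but at $\alpha=0$ we prove only zero density. Our estimates do not decide whether that state is a single spike, a finite molecule, or an unbounded structure such as a chain.

---

[1] R. Richter and I. V. Barashenkov, Phys. Rev. Lett. **94**, 184503 (2005).

[2] O. Lavrova, G. Matthies, and L. Tobiska, Commun. Nonlinear Sci. Numer. Simul. **13**, 1302 (2008).

[3] D. J. B. Lloyd, C. Gollwitzer, I. Rehberg, and R. Richter, J. Fluid Mech. **783**, 283 (2015).

[4] M. D. Groves, D. J. B. Lloyd, and A. Stylianou, arXiv:1610.07760.

[5] E. Parini and A. Stylianou, arXiv:1704.05722.

[6] D. J. Hill, D. J. B. Lloyd, and M. R. Turner, arXiv:2003.12324.

[7] M. Cadiot, arXiv:2505.03091; D. Blanco, arXiv:2612.26646.

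[8] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004); see also K.-O. Ng and D. Vanderbilt, Phys. Rev. B **52**, 2177 (1995).

[9] M. Biskup, L. Chayes, and S. A. Kivelson, arXiv:math-ph/0608009.

[10] A. Gailitis, J. Fluid Mech. **82**, 401 (1977); R. Friedrichs and A. Engel, Phys. Rev. E **64**, 021406 (2001).

[11] L. Ambrosio and G. Buttazzo, Calc. Var. **1**, 55 (1993); N. Fusco and V. Julin, Interfaces Free Bound. **17**, 117 (2015).

[12] N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).
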